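\documentclass[11pt]{amsart}
\usepackage{amssymb, amsthm, amsmath, times}
\usepackage[T1]{fontenc}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{main}{Main Theorem}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{nrmk}[thm]{Remark}
\newtheorem{facts}[thm]{Facts}
\numberwithin{equation}{section}

\newcommand{\n}{\mathbb{N}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\Y}{\mathbb{Y}}
\def\u{\mathcal{U}}
\def\m{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\dotminus}{\mathbin{\dot{-}}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\com}{com}
\DeclareMathOperator{\err}{err}
\DeclareMathOperator{\vertex}{vertex}

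\title[Ultrapowers and central sequence algebras]{The ultrapower of a II$_1$ factor does not determine its central sequence algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
McDuff distinguished continuum many II$_1$ factors by means of their central sequences. Work of Boutonnet, Chifan, and Ioana and of Goldbring, Hart, and Towsner showed that versions of the properties she used are first-order. This raises the question of whether the theory of a factor always determines its central sequence algebra. In this paper, we show that it does not. We attach an ICC group to every countably infinite directed graph in such a way that all of the resulting group factors are elementarily equivalent. Two of their central sequence algebras are isomorphic exactly when the graphs are isomorphic, and are elementarily equivalent exactly when the graphs have the same theory in full second-order logic. These central sequence algebras are not countably saturated, and their theories can be changed by forcing.
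\end{abstract}

\maketitle

\section{Introduction}

Central sequences were the tool with which McDuff \cite{MD1} told apart continuum many separable II$_1$ factors. In \cite{MD2}, she began the systematic study of the \emph{central sequence algebra} $\m_\u:=\m'\cap\m^\u$ of a separable II$_1$ factor $\m$, where $\u$ is a nonprincipal ultrafilter on $\n$. The surrounding ultrapower $\m^\u$ is governed by first-order logic: under the continuum hypothesis (CH), two separable factors have isomorphic ultrapowers precisely when they are elementarily equivalent \cite{FHS2}.

The definition of $\m_\u$ refers to the position of $\m$ in $\m^\u$, which an isomorphism of ultrapowers need not respect. Nevertheless, many central sequence invariants have turned out to be first-order. Farah, Hart, and Sherman \cite{FHS3} proved this for property Gamma and for the McDuff property. Boutonnet, Chifan, and Ioana \cite{BCI} proved that the ultrapower separates all of McDuff's examples. Goldbring and Hart \cite{GH} bounded the complexity of the separating sentences, and Goldbring, Hart, and Towsner \cite{GHT} wrote such sentences down by quantifying over subalgebras that approximate $\m_\u$. It is also known that the theory of $\m_\u$ does not depend on $\u$ \cite{FHS2}. For the hyperfinite factor $\R$, Farah, Hart, R{\o}rdam, and Tikuisis \cite{FHRT} showed that $\R_\u$ is a countably saturated elementary subfactor of $\R^\u$; they point out that central sequence algebras in general are only known to be quantifier-free saturated.

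It is therefore natural to ask whether the theory of $\m$ always determines $\m_\u$, at least up to elementary equivalence. In this paper, we show that a single theory is compatible with central sequence algebras that remember arbitrary countable graphs. By a \emph{digraph} we mean a countably infinite set with a binary relation.

\begin{main}
To every digraph $\X$ one can associate a countable ICC group $G_\X$, whose word problem is computable from $\X$, such that the factors $\m_\X:=L(G_\X)$ have the following properties for all digraphs $\X,\Y$ and every nonprincipal ultrafilter $\u$ on $\n$.
\begin{enumerate}
\item $\m_\X\equiv\m_\Y$. In particular, $\m_\X^\u\cong\m_\Y^\u$ under CH.
\item $(\m_\X)_\u\cong(\m_\Y)_\u$ if and only if $\X\cong\Y$.
\item $(\m_\X)_\u\equiv(\m_\Y)_\u$ if and only if $\X$ and $\Y$ satisfy the same sentences of full second-order logic.
\end{enumerate}
\end{main}

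Thus one elementary class of group factors yields continuum many theories of central sequence algebras. We also deduce that these algebras are not countably saturated, so that they are not isomorphic to ultraproducts over $\n$, and that ZFC+CH does not decide whether elementarily equivalent ones are isomorphic. We know of no earlier examples of II$_1$ factors with any of these features.

The closest earlier work on the technical side is that of Peterson \cite{Pe}, who studied property (T) subfactors of ultraproducts having factorial relative commutant. He showed that they are preserved up to conjugacy by automorphisms in the identity component. He also showed that an amenability condition places a subfactor in an ultraproduct of matrix algebras, and he extended the Bass--Serre rigidity of \cite{IPP} to ultraproducts. This allowed him to count the factors in a free product of infinite tensor powers of a property (T) factor. We borrow this strategy: Lemma \ref{twist} is his connectedness argument, which goes back to Connes \cite{Co80}, and Lemma \ref{key} is a relative variant of his amenability theorem. What we add, in Section 3, is a theory of supports that is uniform over graph products with arbitrarily many vertices. In Section 4, we use it to interpret a graph inside the central sequence algebra of a generalization of McDuff's groups, and we prove the Main Theorem.

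We end the introduction with our conventions. We use continuous logic for tracial von Neumann algebras as in \cite{FHS2}. Uppercase letters are variables: $X,Y$ range over the unit ball, while $U$ and the entries of $\vec A,\vec B,\vec B'$ range over the definable set of unitaries. We set $r\dotminus s:=\max(r-s,0)$. The $2$-norm of a tuple is the largest $2$-norm of its entries, and $[\vec a,\vec b]$ is the tuple of all commutators $[a_s,b_t]$. The relative commutant of a tuple $\vec a$ of unitaries is written $C(\vec a)$, the trace-preserving expectation onto $\cN$ is $\E_\cN$, and $u_g\in L(G)$ is the unitary associated to $g\in G$. Throughout, $\u$ is a nonprincipal ultrafilter on $\n$, and ``most $n$'' refers to $\u$.

\section{Preliminaries}

We begin with the groups. Let $\Gamma:=\operatorname{SL}_3(\mathbb Z)$, an ICC group with property (T), and fix a finite presentation of $\Gamma$ with generating set $S$. By property (T) \cite{BHV}, there is an integer $K\geq1$ such that, for every unitary representation $\pi$ of $\Gamma$ and every vector $\xi$,
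\begin{equation}\label{T}
\|\xi-P\xi\|\leq K\max_{s\in S}\|\pi(s)\xi-\xi\|.
\end{equation}
Here $P$ is the projection onto the invariant vectors. Recall that $P\xi$ lies in the closed convex hull of the orbit of $\xi$.

Let $S_\infty$ be the group of finitary permutations of $\n$ and set $\Lambda:=(\bigoplus_\n\Gamma)\rtimes S_\infty$. We identify $\Gamma$ with the first summand. The group $\Lambda$ is ICC and is the increasing union of the subgroups $\Lambda^{(m)}:=\Gamma^m\rtimes S_m$. Each $\Lambda^{(m)}$ has a conjugate that commutes with it and meets it trivially.

Let $H$ be a countable simple graph with vertex set $V$. We write $v\sim w$ when $v$ and $w$ are joined by an edge. Take a copy $\Lambda_v\supseteq\Gamma_v$ of $\Lambda\supseteq\Gamma$ for each vertex and set
$$G:=\langle\Lambda_v,\ v\in V\ |\ [\Lambda_v,\Lambda_w]=1\text{ whenever }v\neq w\text{ and }v\not\sim w\rangle.$$
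Note that an edge signifies \emph{non}-commutation, so $G$ is the graph product over the complement of $H$. For $W\subseteq V$, let $G_W$ be the subgroup generated by the $\Lambda_v$ with $v\in W$, and let $W^\perp$ be the set of vertices outside $W$ that are joined to no element of $W$. Two sets of vertices are \emph{joined} if an element of one is joined to an element of the other. A set is \emph{independent} if it is not joined to itself. The following can be found in \cite{Gr} and \cite{Se}.

\begin{facts}\label{graph}
\
\begin{enumerate}
\item Every element of $G$ is a reduced word in nontrivial syllables from the $\Lambda_v$, and this word is unique up to interchanging consecutive syllables from distinct unjoined vertices. Whether a word is reduced depends only on its sequence of vertices. In particular, $G_W$ is the group associated to the induced graph on $W$, and $\bigcap_iG_{W_i}=G_{\bigcap_iW_i}$.
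\item Killing the $\Lambda_v$ with $v\notin W$ defines a retraction $r_W:G\to G_W$.
\item For $w\in V$, we have $G=G_{V\setminus w}*_{G_{w^\perp}}(G_{w^\perp}\times\Lambda_w)$. Thus $G$ acts without inversions on a tree $T_w$, which has an edge $e_0$ with stabilizer $G_{w^\perp}$ whose endpoints $o$ and $o'$ have stabilizers $G_{V\setminus w}$ and $G_{w^\perp}\times\Lambda_w$.
\end{enumerate}
\end{facts}

We write $\R=L(S_\infty)$ as an infinite tensor product of copies of $M_2(\mathbb C)$, and we let $\R_k$ be the commutant of the first $k$ copies. Set
$$\m(W):=L(G_W)\otimes\R.$$
Suppose that we are given unitaries $z_v\in L(\Lambda_v)$, all but finitely many equal to $1$. The maps $g\mapsto z_vu_gz_v^*$ on the groups $\Lambda_v$ respect the defining relations of $G$, and they send nonempty reduced words to elements of trace zero. They therefore extend to an automorphism of $\m(V)$ fixing $\R$. We call such an automorphism a \emph{twist}. Writing $z_v=\exp(ih_v)$, we see that every twist is connected to the identity by a path of twists that is pointwise $2$-norm continuous.

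\begin{lemma}\label{commutants}
Let $W\subseteq V$ and $v\in V$.
\begin{enumerate}
\item The commutant of $L(G_W)$ in $\m(V)$ is $\m(W^\perp)$. In particular, $\m(W)$ is a II$_1$ factor.
\item The commutant of $L(\Gamma_v)$ in $\m(V)$ is a factor contained in $\m(v^\perp\cup\{v\})$.
\item For $x\in\m(V)$, the element $\E_{\m(W)}(x)$ is a $2$-norm limit of convex combinations of images of $x$ under twists that fix $\m(W)$ pointwise.
\end{enumerate}
\end{lemma}

\begin{proof}
A nontrivial element of $\Lambda_v$ fixes only the vertex $o'$ of $T_v$, so its centralizer lies in $G_{v^\perp}\times\Lambda_v$. It follows that the elements of $G$ with finite orbit under conjugation by $\Lambda_v$ form the group $G_{v^\perp}$. Likewise, those with finite orbit under $\Gamma_v$ form the group $G_{v^\perp}\times\Lambda'$, where $\Lambda'\cong\Lambda$ is the centralizer of $\Gamma$ in $\Lambda$. This proves (1) and (2).

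For (3), consider the group of twists given by group elements $z_v\in\Lambda_v$ with $v\notin W$. It permutes $G$ and fixes $G_W$. Every element outside $G_W$ has infinite orbit, by Facts \ref{graph}(1) and the ICC property of $\Lambda$. The mean ergodic theorem now applies.
\end{proof}

From now on, all tuples are indexed by $S$.

\begin{df}
A tuple $\vec a$ of unitaries in a tracial von Neumann algebra is \emph{rigid} if it satisfies the defining relations of $\Gamma$ and $C(\vec a)$ is a factor.
\end{df}

By Lemma \ref{commutants}(2), the canonical generators of $L(\Gamma_v)$ form a rigid tuple in $\m(V)$, which we denote by $\vec\gamma_v$. We will use the formulae
\begin{align*}
\eta(X,\vec A)&:=\sup_Y\big(\|[X,Y]\|_2\dotminus2K\|[Y,\vec A]\|_2\big),\\
\rho_L(\vec A)&:=\max\Big(\max_r\|r(\vec A)-1\|_2,\ \sup_X\big(\|X-\tau(X)\|_2\dotminus L(\eta(X,\vec A)+\|[X,\vec A]\|_2)\big)\Big),\\
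\com(\vec A,\vec B)&:=\inf_U\|[U\vec AU^*,\vec B]\|_2,
\end{align*}
where $r$ runs over the defining relators of $\Gamma$. An \emph{intertwiner} for tuples $\vec a,\vec b$ is an element $x$ with $a_sx=xb_s$ and $a_s^*x=xb_s^*$ for all $s\in S$.

\begin{lemma}\label{rigid}
Let $\vec a$ be a tuple of unitaries in a II$_1$ factor $\m$.
\begin{enumerate}
\item For $L\geq K$, the tuple $\vec a$ is rigid if and only if $\rho_L(\vec a)^\m=0$.
\item Suppose that $\vec a$ is rigid, that $\vec b$ is any tuple, and that the right supports of their intertwiners have supremum $1$. Then $\vec a$ and $\vec b$ are unitarily conjugate.
\item If $\vec a$ and $\vec b$ are rigid and $\|\vec a-\vec b\|_2<1/K$, then they are unitarily conjugate.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Suppose that $\vec a$ satisfies the relations of $\Gamma$. By \eqref{T}, we have
\begin{equation}\label{gap}
\|x-\E_{C(\vec a)}(x)\|_2\leq K\|[x,\vec a]\|_2\qquad(x\in\m).
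\end{equation}
Hence $\eta(x,\vec a)$ is the supremum of $\|[x,y]\|_2$ over the unit ball of $C(\vec a)$. So if $\rho_L(\vec a)=0$, the center of $C(\vec a)$ is trivial. Conversely, if $C(\vec a)$ is a factor, averaging over its unitary group gives $\|\E_{C(\vec a)}(x)-\tau(x)\|_2\leq\eta(x,\vec a)$. Together with \eqref{gap}, this yields $\rho_L(\vec a)=0$.

(2) Let $\cD$ be the commutant in $M_2(\m)$ of the elements $a_s\oplus b_s$ and their adjoints. The corner $e_{11}\cD e_{11}=C(\vec a)$ is a factor, and by hypothesis $e_{11}$ has central support $1$ in $\cD$. So $\cD$ is a factor, and $e_{11}$ is equivalent to $e_{22}$ in $\cD$.

(3) Apply \eqref{T} to the vector $1$ and the representation $\xi\mapsto a_s\xi b_s^*$ on $L^2(\m)$. This gives a nonzero intertwiner. The supremum in (2) is a central projection of $C(\vec b)$, so it equals $1$.
\end{proof}

Finally, we recall two results on infinitary logic. Two structures are \emph{$\alpha$-equivalent} if the second player wins the Ehrenfeucht--Fra\"iss\'e game between them with ordinal clock $\alpha$. They then agree on all $\mathcal L_{\omega_1\omega}$ sentences of quantifier rank at most $\alpha$.

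\begin{facts}\label{infinitary}
\
\begin{enumerate}
\item (Vaught \cite{Va}) An isomorphism-invariant set of structures on $\n$ that has finite Borel rank is defined by a $\Pi_n$ sentence of $\mathcal L_{\omega_1\omega}$ for some finite $n$. Such a sentence has quantifier rank less than $\omega^2$.
\item (Karp \cite{Ka}) If $I$ and $I'$ are linear orders with first elements, then the sum of $I$ copies of the ordinal $\omega^\alpha$ is $\alpha$-equivalent to the sum of $I'$ copies.
\end{enumerate}
\end{facts}

The second fact is an induction on $\alpha$. When the clock drops to $\beta$, view both orders as sums of copies of $\omega^\beta$. Answer the $\xi$th point of a copy by the $\xi$th point of a copy that is the first one exactly when the given copy is, and continue separately on the left and on the right.

\section{Finding vertices in a graph product}

In this section, we show that every approximately rigid tuple in $\m(V)$ has a well-defined support in $V$. For $W\subseteq V$, set
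$$d(\vec a,W):=\inf_{u}\|u\vec au^*-\E_{\m(W)}(u\vec au^*)\|_2,$$
where $u$ runs over the unitaries of $\m(V)$.

We first work in an ultraproduct. Fix countable graphs $H_n$ with vertex sets $V_n$ and groups $G_n$. Set $\m_n:=\m(V_n)$ and $\bM:=\prod_\u\m_n$. For a sequence $W=(W_n)$ of sets $W_n\subseteq V_n$, set $\bM(W):=\prod_\u\m(W_n)$. We write $\vec a\prec W$ if some unitary conjugate of $\vec a$ lies in $\bM(W)$; equivalently, $\lim_\u d(\vec a_n,W_n)=0$. Set operations on sequences are performed coordinatewise, tuples of unitaries are lifted to tuples of unitaries, and $o(1)$ denotes a quantity tending to $0$ along $\u$.

\begin{lemma}\label{twist}
If $\vec a\in\bM$ is rigid, then $\sup_\alpha\inf_u\|u\alpha(\vec a_n)u^*-\vec a_n\|_2=o(1)$, where $\alpha$ runs over the twists of $\m_n$ and $u$ over its unitaries.
\end{lemma}

\begin{proof}
Suppose not. The infimum varies continuously along a path of twists and vanishes at the identity. So there are $0<\theta<1/K$ and twists $\alpha_n$ for which the infimum equals $\theta$ for most $n$. The sequence $(\alpha_n)$ defines an automorphism $\alpha$ of $\bM$, and so $\alpha(\vec a)$ is rigid. Its unitary orbit is at distance exactly $\theta$ from $\vec a$, contradicting Lemma \ref{rigid}(3).
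\end{proof}

The next lemma is the analytic core of the paper. Its proof uses ideas from the proofs of Connes \cite{Co76} and Haagerup \cite{Ha} that injective factors are hyperfinite. Let $\langle\m_n,e_n\rangle$ be the basic construction for $\m(W_n)\subseteq\m_n$, with its trace $\Tr$.

\begin{lemma}\label{key}
Let $\vec a\in\bM$ be rigid. Suppose that there are a constant $C_0$ and positive elements $\zeta_n\in L^1(\langle\m_n,e_n\rangle)$ such that $\Tr(\zeta_n)=1$, $\Tr(\zeta_nx)\leq C_0\tau(x)$ for all positive $x\in\m_n$, and $\|[\vec a_n,\zeta_n]\|_1=o(1)$. Then $\vec a\prec W$.
\end{lemma}

\begin{proof}
We work in the $n$th coordinate, suppress the index $n$, and set $\cN:=\m(W)$. For a tuple $\vec b$ in the unit ball of $\cN$ and a finite family $(y_j)$ in $\m$, set
$$\err:=\sum_{j,s}\big(\|a_sy_j-y_jb_s\|_2^2+\|a_s^*y_j-y_jb_s^*\|_2^2\big).$$

\emph{Step 1: there are $\vec b$ and $(y_j)$ such that}
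\begin{equation}\label{step1}
\sum_jy_jy_j^*\leq4C_0,\qquad\E_\cN\Big(\sum_jy_j^*y_j\Big)=1,\qquad\err=o(1).
\end{equation}
Let $f_t:=1_{(t,\infty)}(\zeta)$, so that $\int_0^\infty f_t\,dt=\zeta$. Connes' inequality \cite[Section 1.2]{Co76} and the Powers--St{\o}rmer inequality give
$$\int_0^\infty\|[a_s,f_t]\|_{2,\Tr}^2\,dt\leq2\|\zeta^{1/2}-a_s\zeta^{1/2}a_s^*\|_{2,\Tr}\leq2\|[a_s,\zeta]\|_1^{1/2}.$$
Take $m\geq n+4$ with $\int_{2/m}^\infty\Tr(f_t)\,dt\geq3/4$, and consider the projections $g_j:=f_{(j+\theta)/m}$ for $j\geq1$. Averaging over $\theta\in[0,1]$, we find $\theta$ and then $k$ such that
$$\frac1m\sum_{j\leq k}g_j\leq\zeta,\qquad\frac1m\sum_{j\leq k}\Tr(g_j)\geq\frac12,\qquad\frac1m\sum_{j\leq k}\sum_s\|[a_s,g_j]\|_{2,\Tr}^2=o(1).$$
In the factor $M_k(\langle\m,e\rangle)$, with its unnormalized trace, remove a projection of trace less than $1$ from $g_1\oplus\dots\oplus g_k$ so as to obtain a projection $f$ whose trace is an integer $p\geq m/4$. Then $p^{-1}\|[a_s\otimes1,f]\|_{2,\Tr}^2=o(1)$.

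There is a partial isometry with initial projection $e\otimes1_p$ and final projection $f$. It has the form $\xi e$, where $\xi$ is a $k\times p$ matrix over $L^2(\m)$ with $\E_\cN(\xi^*\xi)=1_p$. For positive $x\in\m$, we have
$$\sum_{j,i}\tau(x\xi_{ji}\xi_{ji}^*)=\Tr((x\otimes1)f)\leq m\Tr(x\zeta)\leq mC_0\tau(x).$$
So $p^{-1}\sum_{j,i}\xi_{ji}\xi_{ji}^*\leq4C_0$, and in particular the entries of $\xi$ are bounded. The matrices $b_s:=\E_\cN(\xi^*a_s\xi)\in M_p(\cN)$ are contractions, and $(a_s\xi-\xi b_s)e=(1-f)a_s\xi e$. Thus the sum of the squared $2$-norms of the entries of $a_s\xi-\xi b_s$ is $p\cdot o(1)$, and the same holds with $a_s^*,b_s^*$ in place of $a_s,b_s$.

For $j\leq k$ and $l\leq p$, let $y_{jl}\in M_p(\m)$ have the $j$th row of $p^{-1/2}\xi$ as its $l$th row and zeros elsewhere. Then
$$\sum_{j,l}y_{jl}^*y_{jl}=\xi^*\xi,\qquad\sum_{j,l}y_{jl}y_{jl}^*=p^{-1}\sum_{j,i}\xi_{ji}\xi_{ji}^*\otimes1_p.$$
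Hence \eqref{step1} holds for the inclusion $M_p(\cN)\subseteq M_p(\m)$, with its normalized trace, and the tuple $\vec a\otimes1_p$. An isomorphism $\R_i\otimes M_p(\mathbb C)\cong\R_i$ induces an isomorphism $M_p(\m)\cong\m$ taking $M_p(\cN)$ onto $\cN$. For large $i$, it takes $\vec a\otimes1_p$ to within $1/n$ of $\vec a$. Since $\sum_j\|xy_j\|_2^2\leq4C_0\|x\|_2^2$ for all $x$, this changes $\err^{1/2}$ by $o(1)$, and Step 1 is complete.

\emph{Step 2: we can replace the middle condition of \eqref{step1} by}
$$h:=\sum_jy_j^*y_j\leq2,\qquad\|h-1\|_1=o(1).$$
By Lemma \ref{commutants}(3), there is a convex combination $\sum_i\lambda_i\alpha_i(h)$ within $1/n$ of $\E_\cN(h)=1$, where the $\alpha_i$ are twists fixing $\cN$ pointwise. By Lemma \ref{twist}, there are unitaries $u_i$ with $\max_i\|u_i\alpha_i(\vec a)u_i^*-\vec a\|_2=o(1)$. Replace the family $(y_j)$ by the family $(\lambda_i^{1/2}u_i\alpha_i(y_j))_{i,j}$. The first condition of \eqref{step1} persists. So does the last, because $\alpha_i(b_s)=b_s$ gives
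$$a_su_i\alpha_i(y_j)-u_i\alpha_i(y_j)b_s=(a_su_i-u_i\alpha_i(a_s))\alpha_i(y_j)+u_i\alpha_i(a_sy_j-y_jb_s),$$
and similarly for adjoints. We now have $\|h-1\|_1=o(1)$. Let $q:=1_{[0,2]}(h)$. Then
$$\sum_j\|y_j(1-q)\|_2^2=\tau(h(1-q))\leq2\|h-1\|_1,$$
so replacing each $y_j$ by $y_jq$ completes Step 2.

\emph{Step 3: $\vec a$ is conjugate to $\vec b:=(\vec b_n)\in\bM(W)$.} By Lemma \ref{rigid}(2), it suffices to find, for each nonzero projection $r=(r_n)\in\bM$, an intertwiner $x$ with $xr\neq0$. In the $n$th coordinate, let $x_n:=\sum_j\pm y_j$ with independent random signs. The mean of $\|x_nr_n\|_2^2$ is $\tau(r)+o(1)$, and the mean of
$$\sum_s\big(\|a_sx_n-x_nb_s\|_2^2+\|a_s^*x_n-x_nb_s^*\|_2^2\big)$$
is $\err=o(1)$. Expanding over pairings, the mean of $\|x_n\|_4^4$ is at most
$$\Big\|\sum_jy_j^*y_j\Big\|^2+2\Big\|\sum_jy_jy_j^*\Big\|^2\leq4+32C_0^2.$$
By the Paley--Zygmund inequality, the probability that $\|x_nr_n\|_2^2\geq\tau(r)/2$ is bounded below for most $n$. By Markov's inequality, we can then choose the signs so that this event occurs, the norms $\|x_n\|_4$ are bounded, and the intertwining errors are $o(1)$. A sequence that is bounded in $4$-norm is uniformly approximated in $2$-norm by its truncations, so $(x_n)$ defines a vector in $L^2(\bM)$. This vector intertwines $\vec a$ and $\vec b$ and is not annihilated by $r$. The partial isometry in its polar decomposition is the required intertwiner.
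\end{proof}

We apply this criterion in two ways. Set $c_0:=1/(3K)$.

\begin{lemma}\label{zeroone}
If $\vec a\in\bM$ is rigid and $\lim_\u d(\vec a_n,W_n)<c_0$, then $\vec a\prec W$.
\end{lemma}

\begin{proof}
After conjugating, we have $\|\vec a-\E_{\bM(W)}(\vec a)\|_2<c_0$. Let $e$ be the Jones projection for $\bM(W)\subseteq\bM$, and let $\Gamma$ act on $L^2(\langle\bM,e\rangle)$ by conjugation. Since $\|a_sea_s^*-e\|_{2,\Tr}<\sqrt2c_0$, inequality \eqref{T} gives $\|Pe\|_{2,\Tr}>1/2$. The vector $Pe$ is a limit of convex combinations of vectors $w(\vec a)ew(\vec a)^*$, where $w$ is a word. Inner products of such vectors are computed coordinatewise, since $\langle xex^*,yey^*\rangle=\|\E_{\bM(W)}(y^*x)\|_2^2$.

A diagonal argument thus yields convex combinations $\xi_n$ of unitary conjugates of $e_n$ with $\|\xi_n\|_{2,\Tr}\geq1/3$ and $\|[\vec a_n,\xi_n]\|_{2,\Tr}=o(1)$. We have $0\leq\xi_n\leq1$ and $\Tr(\xi_nx)=\tau(x)$ for $x\in\m_n$. So $\zeta_n:=\xi_n^2/\Tr(\xi_n^2)\leq9\xi_n$ satisfies the hypotheses of Lemma \ref{key}.
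\end{proof}

\begin{lemma}\label{cosets}
Let $P_n,Q_n$ be subgroups of $G_n$. Let $D_n$ be a union of double cosets $P_ngQ_n$ for each of which $P_n\cap gQ_ng^{-1}$ is conjugate, by an element of $P_n$, into $G_{W_n}$. Let $\vec a\in\prod_\u(L(P_n)\otimes\R)$ be rigid in $\bM$, and let $\vec b\in\prod_\u(L(Q_n)\otimes\R)$ be a tuple of unitaries. Suppose that $\vec a$ and $\vec b$ have an intertwiner $x=(x_n)$ such that the projection of $x_n$ onto $\ell^2(D_n)\otimes L^2(\R)$ does not tend to $0$ along $\u$. Then $\vec a\prec W$.
\end{lemma}

\begin{proof}
Lift $\vec a$ and $\vec b$ inside the given subalgebras, assume that $\|x_n\|\leq1$, and suppress $n$. Write $\E$ for the expectation onto $L(P)\otimes\R$. Choose the representatives $g$ of the double cosets in $D$ so that $P\cap gQg^{-1}\subseteq G_W$. Then choose representatives $(r_i)_{i\in I}$ for the cosets $Pr\subseteq D$, each lying in one of the sets $gQ$.

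For $y\in\m$, set $y_i:=\E(yu_{r_i}^*)$ and let $T_y$ be the row $(y_ie)_{i\in I}$. Then $\|T_y\|_{2,\Tr}$ is the norm of the projection of $y$ onto $\ell^2(D)\otimes L^2(\R)$, and $T_{a_sy}=a_sT_y$. Right multiplication by $b_s$ on this subspace is given by the unitary matrix $\pi(b_s)$ with entries $\E(u_{r_i}b_su_{r_j}^*)$. These entries are supported on $P\cap r_iQr_j^{-1}\subseteq G_W$, so they commute with $e$. Hence $T_{yb_s}=T_y\pi(b_s)$.

Let $\zeta:=T_xT_x^*$. We obtain
$$\|a_s\zeta a_s^*-\zeta\|_1=\|T_{a_sx}T_{a_sx}^*-T_{xb_s}T_{xb_s}^*\|_1\leq2\|a_sx-xb_s\|_2=o(1).$$
Since $\sum_ix_ix_i^*\leq\E(xx^*)\leq1$, we also have $\Tr(\zeta z)\leq\tau(z)$ for positive $z\in\m$. By hypothesis, $\Tr(\zeta)$ is bounded below for most $n$. Normalize $\zeta$ and apply Lemma \ref{key}.
\end{proof}

\begin{prop}\label{three}
Let $\vec a,\vec b\in\bM$ be rigid, and let $v=(v_n)$ and $w=(w_n)$ be sequences of vertices with $v_n\sim w_n$.
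\begin{enumerate}
\item If $\vec a\prec W$ and $\vec a\prec W'$, then $\vec a\prec W\cap W'$.
\item Either $\vec a\prec V\setminus w$ or $\vec a\prec V\setminus v$.
\item If $\com(\vec a,\vec b)^{\bM}<c_0/K$, then either $\vec a\prec V\setminus w$ or $\vec b\prec V\setminus v$.
\end{enumerate}
\end{prop}

\begin{proof}
We suppress $n$ when discussing groups.

(1) We may assume that $\vec a\in\bM(W)$, and a unitary conjugates $\vec a$ into $\bM(W')$. Applying the retraction $r_W$ shows that
$$G_W\cap gG_{W'}g^{-1}\subseteq r_W(g)G_{W\cap W'}r_W(g)^{-1}$$
for every $g\in G$. So Lemma \ref{cosets} applies with $P=G_W$, $Q=G_{W'}$, and $D=G$.

(2) Let $P$ be generated by $G_{V\setminus w}$ and $\Lambda_w^{(m)}$, where $m=m_n$ is so large that $\vec a\in\prod_\u(L(P_n)\otimes\R)$. Choose $z\in\Lambda_w$ with $\Lambda_w^{(m)}\cap z\Lambda_w^{(m)}z^{-1}=\{1\}$. Let $\alpha$ be the twist by $z$ at the vertex $w$, and set $Q:=\alpha(P)$. By Lemma \ref{twist}, the tuples $\vec a$ and $\alpha(\vec a)$ have a unitary intertwiner $x$.

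We claim that each group $P\cap gQg^{-1}$ is conjugate, by an element of $P$, either into $G_{V\setminus w}$ or into $G_{w^\perp}\times\Lambda_w\subseteq G_{V\setminus v}$. The edge orbits $T_P:=Pe_0$ and $T_Q:=Qe_0$ are subtrees of $T_w$; they are the Bass--Serre trees of $P$ and $Q$. Suppose that an edge $he_0$ lies in both $T_P$ and $gT_Q$. At the vertex $ho'$, the edges of $T_P$ form the set $h\Lambda_w^{(m)}e_0$, and those of $gT_Q$ form the set $hz\Lambda_w^{(m)}z^{-1}e_0$. These sets have only $he_0$ in common. Hence $T_P\cap gT_Q$ has diameter at most $2$. The group $P\cap gQg^{-1}$ preserves both subtrees, so it fixes a vertex of $T_P$: a center of the intersection if this is nonempty, and the vertex closest to $gT_Q$ otherwise. The claim follows.

The claim partitions $G$ into two unions of double cosets. For most $n$, the projection of $x_n$ onto the same one of them has norm at least $1/2$. Lemma \ref{cosets} now gives (2).

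(3) Suppose that $\vec a\not\prec V\setminus w$. By (2), after conjugating both tuples we may assume that $\vec a\in\bM(V\setminus v)$ and $\|[\vec a,\vec b]\|_2<c_0/K$. Let $P=Q:=G_{V\setminus v}$. For $g\notin P$, the group $P\cap gPg^{-1}$ fixes the distinct vertices $o$ and $go$ of $T_v$, and hence an edge at $o$. It is therefore conjugate, by an element of $P$, into $G_{v^\perp}\subseteq G_{V\setminus w}$. If some $x\in C(\vec a)$ were outside $\bM(V\setminus v)$, then Lemma \ref{cosets} with $D=G\setminus P$ would give $\vec a\prec V\setminus w$. So $C(\vec a)\subseteq\bM(V\setminus v)$. By \eqref{gap}, the tuple $\vec b$ is at distance less than $c_0$ from this algebra, and Lemma \ref{zeroone} gives $\vec b\prec V\setminus v$.
\end{proof}

We can now return to a single factor. Set $c:=c_0/(2K)$.

\begin{thm}[Support Theorem]\label{support}
There is a rational $\delta>0$ such that the following hold for every countable graph $H$ and all tuples $\vec a,\vec b$ of unitaries in $\m(V)$ with $\rho_{K+1}(\vec a),\rho_{K+1}(\vec b)<\delta$.
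\begin{enumerate}
\item Among the sets $W$ with $d(\vec a,W)<c$, there is a least one, denoted $\supp(\vec a)$. It is finite and independent, and $d(\vec a,\supp(\vec a))<c/2$.
\item If $\supp(\vec a)$ and $\supp(\vec b)$ are joined, then $\com(\vec a,\vec b)\geq c$. Otherwise, $\com(\vec a,\vec b)\leq c/2$.
\end{enumerate}
Moreover, $\supp(\vec\gamma_v)=\{v\}$ for every vertex $v$.
\end{thm}

\begin{proof}
Suppose that $H_n,\vec a_n,\vec b_n$ form a counterexample to (1) or (2) for $\delta=1/n$. The resulting tuples $\vec a,\vec b\in\bM$ are rigid by \L o\'s' theorem and Lemma \ref{rigid}(1).

Let $\mathcal F_n:=\{W:d(\vec a_n,W)<c\}$. By Lemma \ref{zeroone}, we have $\vec a\prec(W_n)$ for every choice of $W_n\in\mathcal F_n$. So $\sup_{W\in\mathcal F_n}d(\vec a_n,W)=o(1)$. By Proposition \ref{three}(1), the family $\mathcal F_n$ is closed under pairwise intersections for most $n$, since otherwise we could choose a sequence of offending pairs. It contains a finite set, and so it has a least element, which is finite. This element is independent for most $n$, by Proposition \ref{three}(2). Thus (1) holds for $\vec a_n$, and likewise for $\vec b_n$, for most $n$.

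If the two supports are joined for most $n$, then Proposition \ref{three}(3) gives $\com(\vec a,\vec b)\geq c_0/K>c$. If not, their union $W_n$ is independent for most $n$, so that $G_{W_n}=\Lambda^{W_n}$. We may conjugate both tuples to within $o(1)$ of $L((\Lambda^{(m)})^{W_n})\otimes M_{2^m}(\mathbb C)$ for some large $m=m_n$. This algebra commutes with one of its unitary conjugates, so $\com(\vec a,\vec b)=0$. In both cases (2) holds for most $n$, a contradiction.

For the last assertion, it suffices to show that $d(\vec\gamma_v,\emptyset)\geq c$. Otherwise, some conjugate $u\vec\gamma_vu^*$ is at distance less than $c$ from a finite-dimensional subalgebra $F\subseteq\R$. Apply \eqref{T} to the Jones projection $e$ of $F$, as in Lemma \ref{zeroone}. We get $\|e-Pe\|_{2,\Tr}<1/2$, and hence $\|\E_F(uu_gu^*)\|_2^2\geq1/2$ for all $g\in\Gamma_v$. This is impossible, since $u_g\to0$ weakly as $g\to\infty$.
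\end{proof}

\section{The main construction}

Let $\Omega$ be a countably infinite set with three binary relations $E_1,E_2,E_3$. We first build a labelled graph. Its vertices, which we call \emph{old}, are the following.
\begin{itemize}
\item A \emph{root}, with label $0$. It is joined to all of the other old vertices.
\item The \emph{points} $x\in\Omega$, each with the two labels $1$ and $5$.
\item For $(x,y)\in\Omega^2$, vertices $p_{xy}$ and $q_{xy}$ with labels $2$ and $3$, where $x\sim p_{xy}\sim q_{xy}\sim y$. The vertex $p_{xy}$ also has label $5+i$ whenever $E_i(x,y)$ holds.
\item The finite sets $F\subseteq\Omega^2$, with label $4$, where $F\sim p_{xy}$ for $(x,y)\in F$.
\end{itemize}
For each old vertex $v$ and each of its labels $i$, attach a cycle of length $i+5$ through $v$ whose other vertices are new. Call the resulting graph $\Delta^0$. The new vertices on the cycle for label $5$ at a point $x$ form a path, which we call the \emph{flag} of $x$.

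Let $\Delta$ be the disjoint union of copies of $\Delta^0$ indexed by $\n$, and let $J:=\n\sqcup\Omega$. For $j\in\n$, let $Z_j$ be the $j$th copy. For $j\in\Omega$, let $Z_j$ be the union of the flags of $j$ in all of the copies. Form the graph $H_\Omega$ by adding to $\Delta$ pairwise joined vertices $t_j$, for $j\in J$, and joining $t_j$ to every vertex of $Z_j$. These vertices play the role of the auxiliary free generators in McDuff's groups \cite{MD1}, each of which commutes with a prescribed tail. With $G$ the group associated to $H_\Omega$, set
$$\cN_\Omega:=L(G\times S_\infty)=L(G)\otimes\R,\qquad\cC:=(\cN_\Omega)_\u.$$
Write $J$ as an increasing union of finite sets $J_k$, each with at least two elements, and set
$$\Delta_k:=\Delta\setminus\bigcup_{j\in J_k}Z_j,\qquad\cN_k:=L(G_{\Delta_k})\otimes\R_k.$$
Since $\R_k\cong\R$, the Support Theorem applies to $\cN_k$ and the graph $\Delta_k$.

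\begin{lemma}\label{tails}
\
\begin{enumerate}
\item $\cC=\bigcap_k\cN_k^\u$, and $\cC$ is a II$_1$ factor.
\item For every $k$ and every tuple $\vec a$ of unitaries in $\cC$, we have $\rho_{K+1}(\vec a)^{\cN_k^\u}\leq\rho_K(\vec a)^\cC$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Each vertex group, and each tensor factor $M_2(\mathbb C)$ of $\R$, commutes with $\cN_k$ for large $k$. So the intersection lies in $\cC$. Conversely, let $x\in\cC$. Since $x$ commutes with $\Gamma_{t_j}$, inequality \eqref{gap} and Lemma \ref{commutants}(2) show that $x\in\m((\Delta\setminus Z_j)\cup\{t_j\})^\u$. The expectations onto the algebras $\m(W)$ satisfy $\E_{\m(W)}\E_{\m(W')}=\E_{\m(W\cap W')}$, so $x\in\m(\Delta_k)^\u$. As $x$ also commutes with $\R$, we get $x\in\cN_k^\u$.

If $x\in\cC$ is not scalar, then each factor $\cN_k^\u$ contains a unitary $y$ with $\|[x,y]\|_2\geq\|x-\tau(x)\|_2/2$. A diagonal argument gives such a unitary in $\cC$. So $\cC$ is a factor, and it is of type II$_1$ because it contains $\R_\u$.

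(2) For $j\in J$, let $Y_j$ be the set of vertices in $Z_j\cap\Delta_k$ that have no neighbor in $\Delta_k\setminus Z_j$. Every vertex of $Z_j\cap\Delta_k$ lies in $Y_j$ or is joined to it; the only vertices of the second kind are endpoints of flags. Thus $Y_j^\perp=\Delta_k\setminus Z_j$ in the graph $\Delta_k$. By Lemma \ref{commutants}(1), the commutant of $L(G_{Y_j})^\u$ in $\cN_k^\u$ is $(L(G_{\Delta_k\setminus Z_j})\otimes\R_k)^\u$. Let $\cD\subseteq\cN_k^\u$ be generated by $\R_k$ and all of the algebras $L(G_{Y_j})^\u$. It follows from (1) that $\cD'\cap\cN_k^\u=\cC$.

Let $x$ be in the unit ball of $\cN_k^\u$ and set $x':=\E_\cC(x)$. The unitaries of $\cD$ commute with $\vec a$, so averaging over them gives $\|x-x'\|_2\leq\eta(x,\vec a)^{\cN_k^\u}$. For $y\in\cC$ we have $[x',y]=\E_\cC([x,y])$. Hence $\eta(x',\vec a)^\cC\leq\eta(x,\vec a)^{\cN_k^\u}$ and $\|[x',\vec a]\|_2\leq\|[x,\vec a]\|_2$. Applying the definition of $\rho_K(\vec a)^\cC$ to $x'$, we conclude that
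\[
\|x-\tau(x)\|_2\leq\rho_K(\vec a)^\cC+(K+1)\big(\eta(x,\vec a)^{\cN_k^\u}+\|[x,\vec a]\|_2\big).\qedhere
\]
\end{proof}

Let $\Delta_\infty:=\bigcap_k\Delta_k^\u$, an induced subgraph of the ultrapower $\Delta^\u$. It is a disjoint union of copies, indexed by $\n^\u\setminus\n$, of a single graph. This graph is obtained from $(\Delta^0)^\u$ by deleting the flags of the standard points, that is, of the points in $\Omega\subseteq\Omega^\u$.

Let $N(v)$ be the set of neighbors of $v$ in $\Delta_\infty$. Every vertex $v$ lies on a cycle of length at least $5$ on which all vertices but one have degree $2$. The two neighbors of $v$ on this cycle have no common neighbor other than $v$. Therefore
\begin{equation}\label{nbhd}
N(v)\neq\emptyset,\qquad\text{and}\qquad N(v)\subseteq N(w)\text{ implies }v=w.
\end{equation}

Call a tuple $\vec a$ of unitaries in $\cC$ \emph{admissible} if $\rho_K(\vec a)^\cC<\delta$, with $\delta$ as in the Support Theorem.

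\begin{prop}\label{central}
One can assign a set $s(\vec a)\subseteq\Delta_\infty$ to each admissible tuple $\vec a$ in such a way that:
\begin{enumerate}
\item $\com(\vec a,\vec b)^\cC\geq c$ if $s(\vec a)$ and $s(\vec b)$ are joined, and $\com(\vec a,\vec b)^\cC\leq c/2$ otherwise;
\item for each $v\in\Delta_\infty$, there is a tuple $\vec a$ that is rigid in $\cC$ and has $s(\vec a)=\{v\}$.
\end{enumerate}
\end{prop}

\begin{proof}
Fix $k$ and lift $\vec a$ to tuples $\vec a_n$ in $\cN_k$. By Lemma \ref{tails}(2) and \L o\'s' theorem, the support of $\vec a_n$ in $\cN_k$ is defined for most $n$. Let $s_k(\vec a)\subseteq\Delta_k^\u$ be the ultraproduct of these supports. It does not depend on the lift, because of the gap between $c/2$ and $c$ in Theorem \ref{support}(1).

Let $l\geq k$ and use a lift in $\cN_l$. For $W\subseteq\Delta_l$, the value of $d(\vec a_n,W)$ in $\cN_k$ is at most its value in $\cN_l$. Hence $s_k(\vec a)\subseteq s_l(\vec a)\subseteq\Delta_l^\u$. We may therefore set $s(\vec a):=\bigcup_ks_k(\vec a)\subseteq\Delta_\infty$.

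By Lemma \ref{tails}(1) and a diagonal argument, $\com(\vec a,\vec b)^\cC=\sup_k\com(\vec a,\vec b)^{\cN_k^\u}$. The sets $s(\vec a)$ and $s(\vec b)$ are joined exactly when $s_k(\vec a)$ and $s_k(\vec b)$ are joined for some $k$. Thus (1) follows from Theorem \ref{support}(2).

For (2), write $v=(v_n)$ and let $\vec a:=(\vec\gamma_{v_n})\in\cC$. This tuple is rigid in every $\cN_k^\u$, and $s_k(\vec a)=\{v\}$ for all $k$. The commutant of $\vec a$ in $\cC$ is the intersection of its commutants in the algebras $\cN_k^\u$. It is a factor, by the diagonal argument used in Lemma \ref{tails}(1).
\end{proof}

We now write down the formulae that recover $\Delta_\infty$ from $\cC$. They take values in $[0,1]$, and we read $1$ as ``true''. Write $\neg\varphi:=1-\varphi$, $\varphi\wedge\psi:=\min(\varphi,\psi)$, and
$$\exists^*\vec A\,\varphi:=\sup_{\vec A}\min\big(1\dotminus\delta^{-1}\rho_K(\vec A),\ \varphi\big).$$
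Thus $\exists^*\vec A\,\varphi$ has value $1$ if $\varphi$ has value $1$ at some rigid tuple, and it has value $0$ if $\varphi$ vanishes at all admissible tuples. Set
\begin{align*}
\vec A\sim\vec B&:=\min\big(1,\ \tfrac2c(\com(\vec A,\vec B)\dotminus\tfrac c2)\big),\\
\vec A\leq\vec B&:=\neg\exists^*\vec B'\,\big(\vec A\sim\vec B'\wedge\neg(\vec B\sim\vec B')\big),\\
\nu(\vec A)&:=\exists^*\vec B'\,(\vec A\sim\vec B'),\\
\vertex(\vec A)&:=\nu(\vec A)\wedge\neg\exists^*\vec B\,\big(\nu(\vec B)\wedge\vec B\leq\vec A\wedge\neg(\vec A\leq\vec B)\big).
\end{align*}

\begin{thm}[Interpretation Theorem]\label{interpret}
For every first-order formula $\varphi(v_1,\dots,v_m)$ in the language of graphs, there is a formula $\varphi^*(\vec A_1,\dots,\vec A_m)$, independent of $\Omega$ and $\u$, with the following property. Whenever $\vec a_1,\dots,\vec a_m$ are admissible and $s(\vec a_i)=\{v_i\}$, the value of $\varphi^*(\vec a_1,\dots,\vec a_m)$ in $\cC$ is $1$ if $\Delta_\infty\models\varphi(v_1,\dots,v_m)$, and is $0$ otherwise. Moreover, the isomorphism type of $\cC$ determines that of $\Delta_\infty$.
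\end{thm}

\begin{proof}
For admissible $\vec a$, let $N(\vec a)$ be the union of the sets $N(v)$ with $v\in s(\vec a)$. We check that, on admissible tuples, the four formulae above take only the values $0$ and $1$, and we identify their meanings.

By Proposition \ref{central}(1), the formula $\vec a\sim\vec b$ says that $s(\vec a)$ and $s(\vec b)$ are joined. If an admissible $\vec b'$ satisfies $\vec a\sim\vec b'$ but not $\vec b\sim\vec b'$, then $N(\vec a)\setminus N(\vec b)$ is nonempty. Conversely, each vertex of this difference gives a rigid such $\vec b'$, by Proposition \ref{central}(2). So $\vec a\leq\vec b$ says that $N(\vec a)\subseteq N(\vec b)$. In the same way, $\nu(\vec a)$ says that $s(\vec a)\neq\emptyset$.

If $s(\vec a)=\{v\}$, then \eqref{nbhd} shows that every admissible $\vec b$ with $\nu(\vec b)$ and $\vec b\leq\vec a$ has $s(\vec b)=\{v\}$. If $s(\vec a)$ contains distinct vertices $v$ and $w$, then $N(v)\subsetneq N(\vec a)$, and a rigid $\vec b$ with $s(\vec b)=\{v\}$ is a witness to the last quantifier. So $\vertex(\vec a)$ says that $s(\vec a)$ is a singleton. On such tuples, $\leq$ expresses equality of vertices and $\sim$ expresses adjacency.

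Now define $\varphi^*$ by recursion, translating $\exists v\,\psi$ as $\exists^*\vec A\,(\vertex(\vec A)\wedge\psi^*)$. This is correct because every vertex is represented by a rigid tuple. Finally, $\Delta_\infty$ is the set of admissible tuples satisfying $\vertex$, taken modulo $\leq$, with the edge relation $\sim$. This description is preserved by isomorphisms.
\end{proof}

\begin{prop}\label{second}
The isomorphism type of $(\cN_\Omega)_\u$ determines that of $\Omega$. Moreover, for each second-order sentence $\varphi$ about $\Omega$, there is a sentence, independent of $\Omega$ and $\u$, whose value in $(\cN_\Omega)_\u$ is $1$ if $\Omega\models\varphi$ and is $0$ otherwise.
\end{prop}

\begin{proof}
The old vertices of $\Delta_\infty$ are those of degree at least $3$. Say that an old vertex has label $i$ if it lies on a cycle of length $i+5$ whose other vertices have degree $2$. These are first-order conditions. They agree with the original labels, except that the standard points have lost the label $5$.

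Fix any vertex $r$ with label $0$. Its neighbors that have label $1$ but not label $5$ are exactly the standard points in its component, so they form a copy of $\Omega$. For such points $x,y$, the vertex $p_{xy}$ is the unique vertex with label $2$ that is joined to $x$ and to a neighbor of $y$ with label $3$. Its labels tell us which of the relations $E_i(x,y)$ hold. This proves the first assertion, in view of Theorem \ref{interpret}.

A neighbor $F$ of $r$ with label $4$ defines the relation $\{(x,y)\in\Omega^2:p_{xy}\sim F\}$. Every subset of $\Omega^2$ arises in this way: represent $F$ by an increasing sequence of finite sets exhausting it. Thus quantifiers over binary relations on $\Omega$ become first-order quantifiers in $\Delta_\infty$. Relations of other arities reduce to binary ones by means of a pairing function on $\Omega$, which is itself given by two binary relations. So $\varphi$ translates into a first-order sentence about $\Delta_\infty$, and Theorem \ref{interpret} applies.
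\end{proof}

We also need upper bounds on what $\cN_\Omega$ and $(\cN_\Omega)_\u$ can express. Call a formula \emph{rational} if its coefficients are rational and its connectives are piecewise linear with rational data. There are countably many rational formulae, and they are dense among all formulae.

\begin{lemma}\label{upper}
Let $\sigma$ be a rational sentence and let $q\in\mathbb Q$. Consider structures $\Omega$ with universe $\n$.
\begin{enumerate}
\item The condition $\sigma^{\cN_\Omega}<q$ is arithmetical in $\Omega$.
\item The condition $\sigma^{(\cN_\Omega)_\u}<q$ is definable in second-order arithmetic with parameter $\Omega$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Facts \ref{graph}(1), the word problem of $G\times S_\infty$ is uniformly computable from $\Omega$, and hence so is the trace on its group ring over $\mathbb Q(i)$. Let $D$ be the set of elements of this ring of norm at most $1$. It is arithmetical in $\Omega$, since $\|x\|=\lim_k\tau((x^*x)^k)^{1/2k}$, and it is $2$-norm dense in the unit ball of $\cN_\Omega$. All quantifiers can thus be restricted to $D$, which proves (1).

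The proof of (2) follows the argument by which \cite{FHS2} shows that the theory of a central sequence algebra is independent of $\u$. The usual recursion defines, in second-order arithmetic, the values in $\cN_\Omega$ of all rational formulae with parameters from $D$. A type over $\cN_\Omega$ is a real-valued function on these countably many formulae that is a pointwise limit of types of tuples from $D$. So we can quantify over types. Call a type \emph{central} if it says that its variables commute with $D$.

For each formula $\varphi$, define a function $\hat\varphi$ on central types by recursion. For quantifier-free $\varphi$, it is evaluation, and connectives are treated in the obvious way. The value of $\widehat{\inf_Y\varphi}$ at $p$ is the infimum of $\hat\varphi$ over the central types extending $p$ by the variable $Y$, and similarly for $\sup$. By countable saturation of $\cN_\Omega^\u$, every realization of $p$ extends to a realization of each such type. By induction, the value of $\varphi$ at a tuple from $\cC$ is the value of $\hat\varphi$ at its type over $\cN_\Omega$. For a fixed rational $\varphi$, the function $\hat\varphi$ is definable in second-order arithmetic.
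\end{proof}

It remains to hide a digraph inside $\Omega$ where the first-order theory of $\cN_\Omega$ cannot see it. Let $I_1$ be the ordinal $\omega^{\omega^2}$, and let $I_0$ be the sum of $1+\mathbb Q$ copies of $I_1$. Both are computable linear orders, only $I_1$ is a well-order, and they are $\omega^2$-equivalent by Facts \ref{infinitary}(2).

Given a digraph $\X$, let $\Omega(\X)$ consist of the vertices of $\X$ together with a \emph{block} for each pair $(x,y)$ of vertices. The block is a copy of $I_1$ if $(x,y)$ is an edge, and a copy of $I_0$ otherwise. The relations $E_1$ and $E_2$ connect each element of this block to $x$ and to $y$ respectively, and $E_3$ is the union of the orders on the blocks. Let $G_\X$ be the group $G\times S_\infty$ built from $\Omega(\X)$, so that $\m_\X=\cN_{\Omega(\X)}$. This group is ICC by Lemma \ref{commutants}(1), its isomorphism type depends only on that of $\X$, and its word problem is computable from $\X$.

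\begin{proof}[Proof of the Main Theorem]
(1) We may assume that $\X$ and $\Y$ have the same vertex set. Then $\Omega(\X)$ and $\Omega(\Y)$ are $\omega^2$-equivalent: the second player copies moves on the vertex set and follows a winning strategy in each block separately. For a rational sentence $\sigma$ and $q\in\mathbb Q$, the set of $\Omega$ with $\sigma^{\cN_\Omega}<q$ is isomorphism-invariant, and it has finite Borel rank by Lemma \ref{upper}(1). By Facts \ref{infinitary}(1), it contains both or neither of $\Omega(\X)$ and $\Omega(\Y)$. Hence $\m_\X\equiv\m_\Y$.

(2) If $\X\cong\Y$, then $G_\X\cong G_\Y$. Conversely, if the central sequence algebras are isomorphic, then $\Omega(\X)\cong\Omega(\Y)$ by Proposition \ref{second}. The vertices of $\X$ form the range of $E_1$, and $(x,y)$ is an edge exactly when its block is well-ordered. So $\X\cong\Y$.

(3) The description of $\X$ just given is a second-order definition in $\Omega(\X)$. By Proposition \ref{second}, the theory of $(\m_\X)_\u$ therefore determines the second-order theory of $\X$. Conversely, let $\sigma$ be a rational sentence and let $q\in\mathbb Q$. For $\X$ with universe $\n$, the structure $\Omega(\X)$ is uniformly computable from $\X$. By Lemma \ref{upper}(2), the condition $\sigma^{(\m_\X)_\u}<q$ is then given by a formula of second-order arithmetic in $\X$. The condition is isomorphism-invariant, so it is expressed in $\X$ by the second-order sentence asserting that the universe can be made into a copy of $(\n,+,\cdot)$ in which this formula holds. Second-order equivalent digraphs thus have elementarily equivalent central sequence algebras.
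\end{proof}

Since there are continuum many first-order theories of digraphs, we obtain:

\begin{cor}
There are continuum many pairwise elementarily equivalent separable group factors whose central sequence algebras are pairwise not elementarily equivalent.
\end{cor}

\begin{cor}
No algebra $(\m_\X)_\u$ is countably saturated. In particular, none of them is isomorphic to an ultraproduct of tracial von Neumann algebras along a nonprincipal ultrafilter on $\n$.
\end{cor}

\begin{proof}
Let $\vec r$ be a rigid tuple representing a root of $\Delta_\infty$. Let $\vec a_x$, for $x\in\Omega(\X)$, be rigid tuples representing the standard points joined to it. Consider the conditions on $\vec A$ saying that $\rho_K(\vec A)=0$, that $\vertex(\vec A)=1$, that $\vec A$ represents a neighbor of the root having label $1$ but not label $5$, and that $\vec A\leq\vec a_x$ has value $0$ for every $x$. These countably many conditions are finitely satisfiable, but they are not simultaneously satisfiable.
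\end{proof}

\begin{cor}\label{sets}
\
\begin{enumerate}
\item For $\X=(\n,<)$, the group $G_\X$ has solvable word problem, and there is a sentence whose value in $(\m_\X)_\u$ is $1$ if every real is constructible and is $0$ otherwise.
\item If ZFC is consistent, then ZFC+CH does not decide whether $(\m_\X)_\u\equiv(\m_\Y)_\u$ implies $(\m_\X)_\u\cong(\m_\Y)_\u$ for all digraphs $\X,\Y$.
\end{enumerate}
\end{cor}

\begin{proof}
The assertion that every real is constructible belongs to second-order arithmetic, and hence to the second-order language of $(\n,<)$. So (1) follows from Proposition \ref{second}.

For (2), recall that second-order equivalent countable structures in a finite language are isomorphic if $V=L$, and that this fails after a Cohen real is added to $L$ \cite{Ma,Aj}. The counterexample can be coded by digraphs in the usual way, and CH holds in both models. Now apply parts (2) and (3) of the Main Theorem.
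\end{proof}

\begin{nrmk}
Our sentences are explicit apart from the constant $\delta$, which was obtained by a compactness argument. The assertion that a given rational $\delta$ satisfies the Support Theorem is $\Pi^1_1$, and hence absolute. The same sentence therefore works for Corollary \ref{sets}(1) in $L$ and in its forcing extensions, so adding a Cohen real to $L$ changes the theory of that central sequence algebra.
\end{nrmk}

\begin{nrmk}
The formulae of Theorem \ref{interpret} can also be evaluated in the factor $\m(V)$ itself. By the Support Theorem, they interpret $H$ whenever $H$ satisfies \eqref{nbhd}. For such graphs, elementary equivalence of the factors thus implies elementary equivalence of the graphs.

It would be interesting to know the least number of quantifier alternations at which the theory of $\m$ stops determining that of $\m_\u$, and whether the Main Theorem has an analogue for the norm central sequence algebras of simple $\mathrm{C}^*$-algebras.
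\end{nrmk}

\end{document}
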